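\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\m}{{\sf m}}
\newcommand{\AVR}{{\sf AVR}_{\sf m}}
\newcommand{\CDN}{{\sf CD}(0,N)}
\newcommand{\R}{\mathbb R}

\title[A short proof of the sharp log-Sobolev inequality]
{A short proof of the sharp log-Sobolev inequality in ${\sf CD}(0,N)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Log-Sobolev inequality, Brunn--Minkowski inequality,
Pr\'ekopa--Leindler inequality, hypercontractivity, ${\sf CD}(0,N)$ condition.}

\begin{document}

\begin{abstract}
For $p,N>1$, we give an elementary proof of the sharp $L^p$-log-Sobolev
inequality of Balogh, Krist\'aly and Tripaldi on ${\sf CD}(0,N)$ spaces with
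positive asymptotic volume ratio. The Brunn--Minkowski inequality, applied to
superlevel sets, yields a Pr\'ekopa--Leindler-type inequality, and the theorem
then follows from the inequalities of H\"older and Jensen. The proof covers all
Sobolev functions and allows branching geodesics. It uses no perimeter, co-area
formula or P\'olya--Szeg\H{o} principle, and no previously known log-Sobolev
inequality. The same argument gives the sharp hypercontractivity of the
Hopf--Lax semigroup for arbitrary Borel functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Log-Sobolev inequalities bound the entropy of a function by its energy, and
their best constants carry geometric information about the underlying space.
In $\R^n$, the optimal $L^p$ version says that
\begin{equation}\label{euclid}
\int_{\R^n}|u|^p\log|u|^p\,dx\le
\frac np\log\left(\mathcal L_{p,n}\int_{\R^n}|\nabla u|^p\,dx\right)
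\end{equation}
whenever $u\in W^{1,p}(\R^n)$ has unit $L^p$-norm. Here, for real $p,N>1$,
\[
\mathcal L_{p,N}=\frac pN\left(\frac{p-1}{e}\right)^{p-1}
\left(\sigma_N\Gamma\Big(\frac N{p'}+1\Big)\right)^{-\frac pN},\qquad
\sigma_N=\frac{\pi^{N/2}}{\Gamma(\frac N2+1)},\qquad p'=\frac p{p-1}.
\]
Weissler \cite{W} proved \eqref{euclid} for $p=2$, Del Pino and Dolbeault
\cite{DD} for $1<p<n$, and Gentil \cite{Ge} for all $p>1$.

Now let $(X,d,\m)$ be a $\CDN$ space in the sense of Lott--Villani \cite{LV}
and Sturm \cite{S}, with \emph{asymptotic volume ratio}
\[
\AVR=\lim_{r\to\infty}\frac{\m(B(x,r))}{\sigma_Nr^N}.
\]
Our aim is a short proof of the following result of Balogh, Krist\'aly and
Tripaldi \cite[Theorem 1.1]{BKT}. The definitions are recalled in
\S\ref{sec-cd}.

\begin{theorem}\label{main}
Let $p,N>1$ and let $(X,d,\m)$ be a $\CDN$ space with $\AVR>0$. If
$u\in W^{1,p}(X,d,\m)$ and $\int_X|u|^p\,d\m=1$, then
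\begin{equation}\label{LSI}
\int_X|u|^p\log|u|^p\,d\m\le\frac Np\log\left(\mathcal L_{p,N}\,
\AVR^{-\frac pN}\int_X|\nabla u|^p\,d\m\right).
\end{equation}
The constant $\mathcal L_{p,N}\AVR^{-p/N}$ cannot be replaced by a smaller one.
\end{theorem}

The proof in \cite{BKT} rests on three separate theorems: the sharp
isoperimetric inequality of Balogh and Krist\'aly \cite{BK}; the
P\'olya--Szeg\H{o} inequality of Nobili and Violo \cite{NV}, which needs
perimeters and the co-area formula in metric spaces; and the sharp weighted
log-Sobolev inequality of Balogh, Don and Krist\'aly \cite{BDK}. The
rearrangement method was later refined in \cite{NV2}. On smooth Riemannian
manifolds there are also proofs without rearrangement. Krist\'aly \cite{K} uses
the Jacobian of the optimal transport map, and Lu \cite{Lu} uses the ABP method.
Both arguments rely on second-order calculus on the manifold.

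We deduce \eqref{LSI} directly from the Brunn--Minkowski inequality. Applied to
a set and a very large ball, it bounds the measure of the neighborhoods of the
set from below. Integration over superlevel sets turns this bound into a
Pr\'ekopa--Leindler-type inequality with a parameter $\theta\in(0,1)$, see
Proposition \ref{prop-PL}. For a Lipschitz function $v\ge0$, H\"older's
inequality in $\R^2$ shows that the proposition applies to the explicit function
$v^p+\theta\lambda L_\theta^p$, where $\lambda>0$ and $L_\theta$ is the largest
difference quotient of $v$ at scale $\sqrt\theta$. The limit $\theta\to0$ then
gives \eqref{LSI}. The only facts about $\CDN$ spaces that we quote are the
Brunn--Minkowski and Bishop--Gromov theorems.

Several of these ideas have earlier sources. The passage to a large ball is the
argument by which Balogh and Krist\'aly \cite{BK} prove their isoperimetric
inequality. Reducing a Pr\'ekopa--Leindler inequality to the real line through
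the measures of superlevel sets is a classical device, see e.g.\ Ball and
B\"or\"oczky \cite{BB}. Melbourne \cite{M} gives related liftings of set
inequalities. The derivation of log-Sobolev inequalities in $\R^n$ from the
Pr\'ekopa--Leindler inequality is due to Bobkov and Ledoux \cite{BL}, and Gentil
\cite{Ge} used that inequality to obtain \eqref{euclid} and the corresponding
hypercontractivity. For sharpness we use wide Gaussians, as in
\cite[\S2.2]{K} and \cite[\S5.3]{BKT}. Our contribution is the combination of
the first two ideas in Proposition \ref{prop-PL}, and the choice of functions in
\S\ref{sec-proof}, which avoids both Taylor expansions and the
Hamilton--Jacobi equation.

Proposition \ref{prop-PL} also applies directly to the Hopf--Lax semigroup
\[
{\bf Q}_tu(x)=\inf_{y\in X}\left\{u(y)+\frac{d(x,y)^{p'}}{p't^{p'-1}}\right\}
\in[-\infty,\infty).
\]
This gives \cite[Theorem 1.2]{BKT} without the regularity and growth conditions
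imposed there on $u$. We leave out the case $\alpha=\beta$, which follows from
${\bf Q}_tu\le u$.

\begin{theorem}\label{hyper}
Let $p$, $N$ and $(X,d,\m)$ be as in Theorem \ref{main}. For all
$0<\alpha<\beta$, all $t>0$ and every Borel function $u:X\to\R$,
\begin{equation}\label{HC}
\|e^{{\bf Q}_tu}\|_{L^\beta}\le\|e^u\|_{L^\alpha}\,
\frac{\alpha^{\frac N{\alpha\beta}(\frac\alpha p+\frac\beta{p'})}}
{\beta^{\frac N{\alpha\beta}(\frac\beta p+\frac\alpha{p'})}}
\left(\mathcal H\,\frac{\beta-\alpha}t\right)^{\frac Np\frac{\beta-\alpha}{\alpha\beta}},
\end{equation}
where $\mathcal H=\mathcal L_{p,N}\AVR^{-p/N}Ne^{p-1}p^{-p}$. The statement
fails if $\mathcal H$ is replaced by a smaller constant.
\end{theorem}

Section \ref{sec-prelim} contains the definitions and the
Pr\'ekopa--Leindler-type inequality. Theorems \ref{main} and \ref{hyper} are
proved in Sections \ref{sec-LSI} and \ref{sec-HC}, and Section \ref{sec-final}
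comments on the scope of the method.

\section{Preliminaries}\label{sec-prelim}

\subsection{Basic facts on ${\sf CD}(0,N)$ spaces}\label{sec-cd}

Throughout, $(X,d)$ is complete and separable, $\m\neq0$ is a locally finite
Borel measure, and $x_0$ is a fixed point of its support. Balls are open, and
$A_r=\{x\in X:d(x,A)<r\}$ is the open $r$-neighborhood of $A\subset X$.

The condition $\CDN$ requires that any two absolutely continuous probability
measures with finite second moment be joined by an $L^2$-Wasserstein geodesic
$(\rho_s\m)_{s\in[0,1]}$ such that
\[
\int_X\rho_s^{1-\frac1{N'}}d\m\ge(1-s)\int_X\rho_0^{1-\frac1{N'}}d\m
+s\int_X\rho_1^{1-\frac1{N'}}d\m,\qquad s\in[0,1],\ N'\ge N.
\]
We use two standard consequences, see Sturm
\cite[Proposition 2.1 and Theorem 2.3]{S}.

\smallskip
\noindent\emph{Brunn--Minkowski inequality.} Let $A,B$ be bounded Borel sets of
positive measure and let $s\in(0,1)$. Suppose that the Borel set $W$ contains
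every $z$ for which there are $x\in A$ and $y\in B$ with $d(x,z)=s\,d(x,y)$ and
$d(z,y)=(1-s)\,d(x,y)$. Then
\begin{equation}\label{BM}
\m(W)^{\frac1N}\ge(1-s)\,\m(A)^{\frac1N}+s\,\m(B)^{\frac1N}.
\end{equation}
This is the definition applied to the uniform distributions on $A$ and $B$,
because $\rho_s\m$ is then concentrated on $W$, and so
$\int_X\rho_s^{1-1/N}d\m\le\m(W)^{1/N}$.

\smallskip
\noindent\emph{Bishop--Gromov theorem.} Bounded sets have finite measure, and
$r\mapsto\m(B(x_0,r))/r^N$ is non-increasing on $(0,\infty)$.

\smallskip
The slope of a Lipschitz function is
$|Du|(x)=\limsup_{y\to x}|u(y)-u(x)|/d(x,y)$, with value $0$ at isolated points.
As in \cite{BKT}, the space $W^{1,p}(X,d,\m)$ consists of those $u\in L^p(X,\m)$
for which the Cheeger energy
\begin{equation}\label{Ch}
\int_X|\nabla u|^p\,d\m=\inf\left\{\liminf_{n\to\infty}\int_X|Du_n|^p\,d\m:\
u_n\in{\rm Lip}(X)\cap L^p,\ u_n\to u\text{ in }L^p\right\}
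\end{equation}
is finite. We need no other property of the minimal weak upper gradient
$|\nabla u|$.

We use the abbreviations
\[
\kappa=\sigma_N\AVR,\qquad \gamma=\frac N{p'},\qquad
Z=\kappa\,\Gamma(\gamma+1),\qquad I(g)=N\kappa\int_0^\infty g(r)r^{N-1}dr .
\]
Thus $I(e^{-cr^{p'}})=Zc^{-\gamma}$ for $c>0$, and the constant in \eqref{LSI} is
\begin{equation}\label{Lambda}
\Lambda=\frac pN\left(\frac{p-1}e\right)^{p-1}Z^{-\frac pN}.
\end{equation}

\subsection{The Pr\'ekopa--Leindler inequality on the line}

Let $\theta\in(0,1)$, and let $F,G,H:\R\to[0,\infty)$ be integrable, with $F$
and $G$ bounded. If $H((1-\theta)s+\theta s')\ge F(s)^{1-\theta}G(s')^\theta$
for all $s,s'\in\R$, then
\begin{equation}\label{PL1}
\int_\R H\ge\left(\int_\R F\right)^{1-\theta}\left(\int_\R G\right)^{\theta}.
\end{equation}
We recall the classical proof, see e.g.\ Gardner \cite{Ga}. We may assume that
neither $F$ nor $G$ vanishes identically and, by homogeneity, that
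$\sup F=\sup G=1$. For $0<\tau<1$, the set $\{H>\tau\}$ contains the sum of the
nonempty sets $(1-\theta)\{F>\tau\}$ and $\theta\{G>\tau\}$. Its length is
therefore at least the sum of their lengths. (By inner regularity it suffices to
check this for compact sets $U,V$, and $U+V$ contains $U+\min V$ and $\max U+V$,
which share just one point.) Integration over $\tau$ gives
$\int H\ge(1-\theta)\int F+\theta\int G$, which implies \eqref{PL1}.

\subsection{A Pr\'ekopa--Leindler-type inequality on ${\sf CD}(0,N)$ spaces}

\begin{proposition}\label{prop-PL}
Let $(X,d,\m)$ be a $\CDN$ space with $\AVR>0$, and let $\theta\in(0,1)$. Let
$f,h:X\to[0,\infty)$ be Borel, and let $g:[0,\infty)\to[0,\infty)$ be
non-increasing with $0<I(g)<\infty$. If
\begin{equation}\label{hyp}
h(x)\ge f(y)^{1-\theta}\,g\Big(\frac{d(x,y)}\theta\Big)^{\theta}
\qquad\text{for all }x,y\in X,
\end{equation}
then
\begin{equation}\label{PL}
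\int_Xh\,d\m\ge\left(\frac1{(1-\theta)^N}\int_Xf\,d\m\right)^{1-\theta}I(g)^\theta.
\end{equation}
\end{proposition}

\begin{proof}
We first show that every bounded Borel set $A$ of positive measure satisfies
\begin{equation}\label{enl}
\m(A_r)^{\frac1N}\ge\m(A)^{\frac1N}+\kappa^{\frac1N}r,\qquad r>0.
\end{equation}
Choose $R_0$ with $A\subset B(x_0,R_0)$. For $R>r$, put $B=B(x_0,R)$ and
$s=r/(R+R_0)$. Since $s\,d(x,y)<r$ for $x\in A$ and $y\in B$, we may take
$W=A_r$ in \eqref{BM}. This gives
\[
\m(A_r)^{\frac1N}\ge(1-s)\,\m(A)^{\frac1N}+r\,\frac{\m(B(x_0,R))^{\frac1N}}{R+R_0},
\]
and \eqref{enl} follows as $R\to\infty$.

To prove \eqref{PL}, we may assume that $h$ is integrable and, by monotone
convergence, that $f$ is bounded with bounded support. For $b>0$ let $r(b)$ be
the length of the interval $\{g>b\}$, which is finite because $I(g)<\infty$.
By \eqref{hyp}, for all $a,b>0$ the set $\{h>a^{1-\theta}b^\theta\}$ contains
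the $\theta r(b)$-neighborhood of $\{f>a\}$. If $\m(\{f>a\})$ and $r(b)$ are
positive, then \eqref{enl} and the weighted AM--GM inequality give
\[
\m(\{h>a^{1-\theta}b^\theta\})
\ge\left(\m(\{f>a\})^{\frac1N}+\theta\kappa^{\frac1N}r(b)\right)^N
\ge\left(\frac{\m(\{f>a\})}{(1-\theta)^N}\right)^{1-\theta}
\big(\kappa\,r(b)^N\big)^\theta.
\]
Otherwise the last expression vanishes, and the inequality between the outer
terms still holds. Hence the functions
\[
F(s)=\frac{e^s\,\m(\{f>e^s\})}{(1-\theta)^N},\qquad
G(s)=e^s\kappa\,r(e^s)^N,\qquad H(s)=e^s\,\m(\{h>e^s\})
\]
satisfy the hypotheses of \eqref{PL1}; they are bounded by Chebyshev's
inequality. By the layer cake formula, their integrals are
$(1-\theta)^{-N}\int_Xf\,d\m$, $I(g)$ and $\int_Xh\,d\m$, respectively.
So \eqref{PL1} is exactly \eqref{PL}.
\end{proof}

\section{The sharp log-Sobolev inequality: proof of Theorem \ref{main}}
\label{sec-LSI}

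Write $\eta(s)=s^p\log s^p$ for $s>0$ and $\eta(0)=0$. Note that $\eta\ge-1$.

\subsection{Proof of inequality \eqref{LSI}}\label{sec-proof}

Call a nonnegative Lipschitz function $v\in L^p(X,\m)$ \emph{admissible} if the
neighborhood $\{v>0\}_\delta$ has finite measure for some $\delta\in(0,1)$.

\smallskip
\noindent\emph{Step 1: admissible functions.} Let $v$ be admissible, with
$\int_Xv^p\,d\m=1$ and $\int_X|Dv|^p\,d\m\le E$ for some $E\in(0,\infty)$. Set
\[
\lambda=\frac N{pE},\qquad c=(p-1)\lambda^{-\frac{p'}p},\qquad
L_\theta(x)=\sup_{0<d(x,y)<\sqrt\theta}\frac{|v(y)-v(x)|}{d(x,y)},
\]
where $0<\theta<\delta^2$ and $\sup\emptyset=0$. The function $L_\theta$ is lower
semicontinuous, is bounded by the Lipschitz constant of $v$, vanishes outside
$\{v>0\}_\delta$, and decreases to $|Dv|$ as $\theta\downarrow0$.

If $d(x,y)=\theta r$ with $r<1/\sqrt\theta$, then
$v(y)\le v(x)+\theta rL_\theta(x)$. H\"older's inequality in $\R^2$ gives
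\[
v(y)^p\le\big(v(x)^p+\theta\lambda L_\theta(x)^p\big)
\big(1+\theta\lambda^{-\frac{p'}p}r^{p'}\big)^{p-1}
\le\big(v(x)^p+\theta\lambda L_\theta(x)^p\big)\,e^{\theta cr^{p'}}.
\]
In other words, \eqref{hyp} holds for
\[
h=v^p+\theta\lambda L_\theta^p,\qquad f=v^{\frac p{1-\theta}},\qquad
g_\theta(r)=e^{-cr^{p'}}\chi_{[0,1/\sqrt\theta)}(r).
\]
By Proposition \ref{prop-PL},
\begin{equation}\label{key}
1+\theta\lambda\int_XL_\theta^p\,d\m\ge(1-\theta)^{-N(1-\theta)}
\left(\int_Xv^{\frac p{1-\theta}}d\m\right)^{1-\theta}I(g_\theta)^\theta.
\end{equation}
In particular $f$ is integrable. Since $\m(\{v>0\})<\infty$, so is $\eta(v)$.
Jensen's inequality for the probability measure $v^p\m$ yields
\[
(1-\theta)\log\int_Xv^{\frac p{1-\theta}}d\m\ge\theta\int_X\eta(v)\,d\m.
\]
Take logarithms in \eqref{key}, use $\log(1+s)\le s$ on the left and
$-\log(1-\theta)\ge\theta$ on the right, and divide by $\theta$. We get
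\[
\int_X\eta(v)\,d\m\le\lambda\int_XL_\theta^p\,d\m-N(1-\theta)-\log I(g_\theta).
\]
Let $\theta\downarrow0$. By dominated convergence and \eqref{Lambda},
\[
\int_X\eta(v)\,d\m\le\lambda E-N-\log(Zc^{-\gamma})
=-\gamma-\log Z+\gamma\log(p-1)+\frac Np\log\frac{pE}N
=\frac Np\log(\Lambda E).
\]
By homogeneity, every admissible $v$ with $\int_X|Dv|^p\,d\m\le E$ therefore
satisfies
\begin{equation}\label{hom}
\int_X\eta(v)\,d\m\le\Psi\left(\int_Xv^p\,d\m\right),\qquad
\Psi(M)=M\log M+\frac NpM\log\frac{\Lambda E}M,
\end{equation}
where $\Psi$ is extended continuously by $\Psi(0)=0$.

\smallskip
\noindent\emph{Step 2: Sobolev functions.} Let $u$ be as in Theorem \ref{main}
and fix $E>\int_X|\nabla u|^p\,d\m$. By \eqref{Ch}, there are Lipschitz
functions $u_n$ converging to $u$ in $L^p$ and $\m$-a.e., with
$\int_X|Du_n|^p\,d\m\le E$. For $\varepsilon>0$ put
$T_\varepsilon u=(|u|-\varepsilon)^+$. Each $T_\varepsilon u_n$ is admissible,
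because a small neighborhood of $\{|u_n|>\varepsilon\}$ lies in
$\{|u_n|>\varepsilon/2\}$, which has finite measure. Moreover,
$|D(T_\varepsilon u_n)|\le|Du_n|$, and $T_\varepsilon u_n\to T_\varepsilon u$ in
$L^p$. Apply \eqref{hom} to $T_\varepsilon u_n$, and Fatou's lemma to the
nonnegative functions $\eta(T_\varepsilon u_n)+\varepsilon^{-p}|u_n|^p$.
This gives
\begin{equation}\label{trunc}
\int_X\eta(T_\varepsilon u)\,d\m\le\Psi\left(\int_X(T_\varepsilon u)^p\,d\m\right).
\end{equation}

The set $S=\{|u|^p>1/e\}$ has finite measure. Since $\eta(s)/\eta(s-1)\to1$ as
$s\to\infty$, the case $\varepsilon=1$ of \eqref{trunc} shows that $\eta(|u|)$
is integrable on $S$. Outside $S$ we have
$\eta(|u|)\le\eta(T_\varepsilon u)\le0$, because $\eta$ decreases on
$[0,e^{-1/p}]$. Hence $\int_X\eta(|u|)\,d\m$ is well defined in
$[-\infty,\infty)$. Using Fatou's lemma on $S$ and the pointwise bound outside
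$S$, we conclude that
\[
\int_X\eta(|u|)\,d\m\le\liminf_{\varepsilon\downarrow0}
\int_X\eta(T_\varepsilon u)\,d\m\le\Psi(1)=\frac Np\log(\Lambda E).
\]
Letting $E$ decrease to $\int_X|\nabla u|^p\,d\m$ proves \eqref{LSI}.\qed

\subsection{Sharpness of inequality \eqref{LSI}}\label{sec-sharp}

Suppose that \eqref{LSI} holds with some $C>0$ in place of $\Lambda$. For
$c,s>0$ let
\[
\phi_c=c\,d(x_0,\cdot)^{p'},\qquad\Phi(c)=\int_Xe^{-\phi_c}\,d\m,\qquad
w_c(s)=\frac{\m(\{\phi_c<s\})}{(s/c)^{\gamma}}.
\]
Thus $w_c(s)=\m(B(x_0,r))/r^N$ for $r=(s/c)^{1/p'}$. By the Bishop--Gromov
theorem, $w_c(s)$ is non-increasing in $s$ and decreases to $\kappa$ as
$c\downarrow0$, and $s^\gamma w_c(s)\le w_c(1)\max\{1,s^\gamma\}$. Fubini's
theorem and dominated convergence give
\begin{equation}\label{asym}
c^\gamma\Phi(c)=\int_0^\infty w_c(s)s^\gamma e^{-s}\,ds\longrightarrow Z
\qquad\text{as }c\downarrow0.
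\end{equation}
Similarly, the identity
$(\phi-\gamma)e^{-\phi}=\int_\phi^\infty(s-1-\gamma)e^{-s}ds$ and the
monotonicity of $w_c$ give
\begin{align*}
c^\gamma\int_X(\phi_c-\gamma)e^{-\phi_c}\,d\m
&=\int_0^\infty w_c(s)(s-1-\gamma)s^\gamma e^{-s}\,ds\\
&\le w_c(1+\gamma)\int_0^\infty(s-1-\gamma)s^\gamma e^{-s}\,ds=0.
\end{align*}
So the Lipschitz function $u_c=(e^{-\phi_c}/\Phi(c))^{1/p}$ satisfies
$\int_Xu_c^p\,d\m=1$ and $\int_X\phi_cu_c^p\,d\m\le\gamma$. Since
$d(x_0,\cdot)$ is $1$-Lipschitz, we also have
$|Du_c|^p\le(p-1)^{-p}c^{p-1}\phi_cu_c^p$. In view of \eqref{Ch}, it follows that
\[
\int_X\eta(u_c)\,d\m\ge-\gamma-\log\Phi(c),\qquad
\int_X|\nabla u_c|^p\,d\m\le\frac{\gamma\,c^{p-1}}{(p-1)^p}.
\]
As $\frac Np(p-1)=\gamma$, the assumed inequality for $u_c$ implies
\[
-\gamma-\log\big(c^\gamma\Phi(c)\big)\le\frac Np\log\frac{C\gamma}{(p-1)^p}.
\]
Let $c\downarrow0$. By \eqref{asym}, we obtain $Z>0$ and
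$C\ge\gamma^{-1}(p-1)^pe^{1-p}Z^{-p/N}=\Lambda$.\qed

\section{The sharp hypercontractivity estimate: proof of Theorem \ref{hyper}}
\label{sec-HC}

\subsection{Proof of estimate \eqref{HC}}

The function ${\bf Q}_tu$ is upper semicontinuous, hence Borel. Put
$\theta=1-\alpha/\beta$ and $c=\frac\alpha{p'}(\theta/t)^{p'-1}$. By the
definition of ${\bf Q}_t$,
\[
\alpha u(x)\ge(1-\theta)\beta\,{\bf Q}_tu(y)
-\theta c\Big(\frac{d(x,y)}\theta\Big)^{p'},\qquad x,y\in X.
\]
This is \eqref{hyp} for $h=e^{\alpha u}$, $f=e^{\beta{\bf Q}_tu}$ and
$g(r)=e^{-cr^{p'}}$. Proposition \ref{prop-PL} gives
\begin{equation}\label{HC2}
\int_Xe^{\alpha u}\,d\m\ge\left(\frac1{(1-\theta)^N}
\int_Xe^{\beta{\bf Q}_tu}\,d\m\right)^{1-\theta}(Zc^{-\gamma})^\theta,
\end{equation}
that is,
$\|e^{{\bf Q}_tu}\|_{L^\beta}\le\|e^u\|_{L^\alpha}(\alpha/\beta)^{N/\beta}
(c^\gamma/Z)^{\theta/\alpha}$. Since $\mathcal H=(p')^{1-p}Z^{-p/N}$, we have
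$c^\gamma/Z=\alpha^\gamma(\mathcal H\theta/t)^{N/p}$. Inserting the value of
$\theta$ yields \eqref{HC}.\qed

\subsection{Sharpness of estimate \eqref{HC}}

Fix $t$ and $\theta$, and let $\alpha\downarrow0$, so that $c\downarrow0$.
Replacing $\mathcal H$ by $\mu\mathcal H$ with $0<\mu<1$ would multiply the
right side of \eqref{HC2} by the fixed factor $\mu^{-N\theta/p}>1$. Take
$u=-\phi_c/\alpha$. The triangle inequality and the convexity of
$r\mapsto r^{p'}$ give
\[
\phi_c(y)\le(1-\theta)^{1-p'}\phi_c(x)+\theta c\Big(\frac{d(x,y)}\theta\Big)^{p'},
\]
whence $\beta{\bf Q}_tu\ge-(1-\theta)^{-p'}\phi_c$. We would therefore have
\[
\Phi(c)\ge\mu^{-\frac{N\theta}p}
\left(\frac{\Phi\big(c(1-\theta)^{-p'}\big)}{(1-\theta)^N}\right)^{1-\theta}
(Zc^{-\gamma})^\theta.
\]
Multiplying by $c^\gamma$ and using \eqref{asym}, we get in the limit
$Z\ge\mu^{-N\theta/p}Z$, a contradiction.\qed

\section{Final remarks}\label{sec-final}

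\begin{itemize}
\item[I.] \emph{The role of curvature.} The proofs of \eqref{LSI} and \eqref{HC}
use the $\CDN$ condition only through \eqref{enl} and the finiteness of $\m$ on
bounded sets. Both inequalities thus hold, with $\kappa/\sigma_N$ in place of
$\AVR$, on every metric measure space that has these two properties for some
$\kappa>0$.

\item[II.] \emph{Necessity of Euclidean volume growth.} The argument of
\S\ref{sec-sharp} does not assume $\AVR>0$. It therefore also recovers
\cite[Proposition 3.1]{BKT}: if a $\CDN$ space satisfies \eqref{LSI} with some
constant $C>0$ in place of $\Lambda$, then $\AVR\ge(\mathcal L_{p,N}/C)^{N/p}$.

\item[III.] \emph{Equality.} Because of the limits involved, our proof does not
identify the extremal functions of \eqref{LSI}. On essentially non-branching
spaces they were determined by Nobili and Violo \cite{NV2} by means of
rearrangements.
\end{itemize}

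\end{document}
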